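\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\rA}{\mathsf A}
\newcommand{\rN}{\mathsf N}
\newcommand{\rS}{\mathsf S}
\newcommand{\rT}{\mathsf T}
\newcommand{\rW}{\mathsf W}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Own}{\mathsf{Own}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\First}{\mathsf{First}}
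\newcommand{\Last}{\mathsf{Last}}
\DeclareMathOperator{\tk}{tk}
\DeclareMathOperator{\cost}{cost}

\title{The possible running times of graph bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $H$-bootstrap process repeatedly adds to a graph all edges that complete a copy of $H$. Let $M_H(n)$ be the largest number of steps that it can take on $n$ vertices. We show that, subject to mild monotonicity and computability conditions, every function from $\log n$ to $n^2$ is the order of $M_H(n)$ for some connected graph $H$. In particular, $\Theta(n^\alpha)$ occurs for every rational $\alpha\in[0,2]$. This disproves the conjecture of Fabian, Morris and Szab\'o that sublinear running times are constant or logarithmic. We also prove that it is undecidable whether $M_H(n)$ is bounded, sublinear or quadratic. Finally, we disprove their conjecture on graphs of tree-width two, and find two graphs of bounded running time whose disjoint union has quadratic running time.
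\end{abstract}
\maketitle

\section{Introduction}
Fix a graph $H$. The \emph{$H$-bootstrap process}, or \emph{$H$-process}, on a graph $G$ is the sequence $G=G_0\subseteq G_1\subseteq\cdots$ of graphs on $V(G)$ in which $G_i$ arises from $G_{i-1}$ by adding every edge $e$ such that $G_{i-1}+e$ has a copy of $H$ through $e$. Its \emph{running time} $\tau_H(G)$ is the least $t$ with $G_t=G_{t+1}$. The process goes back to the work of Bollob\'as \cite{Bol} on weak saturation. He later asked how slow it can be, that is, for the value of
\[
M_H(n):=\max\{\tau_H(G):v(G)=n\}.
\]
This paper is about the orders of growth that $M_H$ can have as $H$ varies.

\subsection{Previous work}
Bollob\'as, Przykucki, Riordan and Sahasrabudhe \cite{BPRS} and Matzke \cite{Mat} proved that $M_{K_4}(n)=n-3$. Balogh, Kronenberg, Pokrovskiy and Szab\'o \cite{BKPS} showed that $M_{K_5}(n)=n^{2-o(1)}$ and that $M_{K_r}(n)=\Theta(n^2)$ for $r\ge6$. Liu, Nie, Piga and Sch\"ulke \cite{LNPS} recently improved the constant in the upper bound.

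General graphs were investigated by Fabian, Morris and Szab\'o in three papers and a survey \cite{FMS1,FMS2,FMS3,FMS4}. They showed that trees have bounded and cycles have logarithmic running time. They also proved \cite[Theorem 1.4]{FMS2} that
\begin{equation}\label{eq:linear}
M_H(n)=\Omega(n)\quad\text{if $H$ is connected, $\delta(H)\ge2$ and $\Delta(H)\ge3$.}
\end{equation}
In \cite{FMS3} they found intermediate behaviour. For odd wheels with at least seven spokes, $M_H(n)$ is both $n^{2-o(1)}$ and $o(n^2)$, and complete bipartite graphs give infinitely many different superlinear orders. To our knowledge, however, whenever the order of $M_H(n)$ has been determined it has been one of $1$, $\log n$, $n$ and $n^2$. They conjectured \cite[Conjecture 8.7]{FMS2} that $1$ and $\log n$ are the only sublinear orders.

\subsection{Prescribed running times}
Only countably many functions have the form $M_H$, and all of them are computable. We work with the following class.

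\begin{dfn}
A function $f\colon\NN\to[1,\infty)$ is \emph{regular} if
\begin{enumerate}[label=(\roman*)]
\item for some $d\in\{0,1\}$ and all large $n$, the ratio $f(n)/n^d$ is non-decreasing and $f(n)/n^{d+1}$ is non-increasing, and
\item some algorithm, given $m$, outputs an integer of order $\Theta(f(2^m))$ in time polynomial in $m$.
\end{enumerate}
\end{dfn}

Our main result says exactly which regular functions are running times.

\begin{thm}\label{thm:main}
Let $f$ be regular. There is a graph $H$ with $M_H(n)=\Theta(f(n))$ if and only if $f(n)=O(1)$ or $f(n)=\Omega(\log n)$. In that case $H$ can be chosen to be connected.
\end{thm}

For example, each of
\[
\log n\log\log n,\quad (\log n)^2,\quad \sqrt n,\quad \frac{n}{\log\log n},\quad n\log n,\quad n^{\sqrt2},\quad \frac{n^2}{\log n}
\]
is the order of some $M_H(n)$. In particular, the conjecture above is false. For unbounded $f$, our graph $H$ has a vertex $z$ of degree one such that $H-z$ satisfies the hypotheses of \eqref{eq:linear}. Taking $f(n)=\sqrt n$ gives $M_H(n)=\omega(1)$ and $M_H(n)=o(M_{H-z}(n))$, which answers \cite[Question 8.6]{FMS2}. The theorem also determines all possible exponents, with no regularity assumption.

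\begin{cor}\label{cor:exp}
There is a graph $H$ with $M_H(n)=n^{\alpha+o(1)}$ if and only if $\alpha\in[0,2]$ and $\alpha$ is the limit of a computable sequence of rationals. There is also a graph $H$ for which $\log M_H(n)/\log n$ has lower limit $1$ and upper limit $2$.
\end{cor}

\subsection{Undecidability}
A stated aim of \cite{FMS2} is to characterise the connected graphs with sublinear running time. We show that no effective characterisation exists, and that the same holds for bounded and for quadratic running time.

\begin{thm}\label{thm:undec}
For each of the following pairs, no algorithm decides which alternative holds for a given connected graph $H$, even if one of the two is guaranteed to hold:
\begin{enumerate}[label=(\alph*)]
\item $M_H(n)=O(1)$ or $M_H(n)=\Omega(n)$;
\item $M_H(n)=O(n)$ or $M_H(n)=\Omega(n^2)$.
\end{enumerate}
\end{thm}

\subsection{Disjoint unions and tree-width}
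We settle two more problems from \cite{FMS2}. Question 8.10 there asks whether a disjoint union can be asymptotically slower than both of its parts. The gap can be as large as possible.

\begin{thm}\label{thm:union}
There are connected graphs $H_1,H_2$ such that $M_{H_1}(n)$ and $M_{H_2}(n)$ are bounded and $M_{H_1\sqcup H_2}(n)=\Theta(n^2)$.
\end{thm}

Conjecture 8.8 there asserts that $M_H(n)=O(n)$ whenever $H$ has tree-width two. This fails already for outerplanar graphs.

\begin{thm}\label{thm:outer}
There is a connected outerplanar graph $H$ with $M_H(n)=\Theta(n^2)$.
\end{thm}

\subsection{Methods}
Our main tool, Theorem \ref{thm:sim}, turns a finite system of local inference rules and forbidden configurations into a single graph $H$. It controls the $H$-process on \emph{every} starting graph, as the upper bounds require. We then design rules under which a long process has to trace out a long run of a given machine.

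Several ingredients have precedents. Simulating one process by another, with part of $H$ locked in place and a pendant edge at a universal vertex, is the method used for lower bounds in \cite[Section 6]{FMS2}. Disjoint unions of supergraphs of a given graph were used to create cliques in weak saturation by Terekhov and Zhukovskii \cite{TZ} and by Ascoli and He \cite{AH}. Our quadratic constructions use a few linear structures many times over, as do the ladder chains of \cite{BKPS,FMS3}.

Our rule systems are Datalog programs, whose boundedness was proved undecidable by Gaifman, Mairson, Sagiv and Vardi \cite{GMSV}; see also Marcinkowski \cite{Mar} for single rules. The idea that a faulty input should trigger all possible conclusions comes from that area. The use of Turing machine mortality to handle arbitrary initial states is due to Hillebrand, Kanellakis, Mairson and Vardi \cite{HKMV}.

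\subsection*{Organisation of the paper}
Section \ref{sec:prelim} contains preliminaries. Sections \ref{sec:lock} and \ref{sec:prog} establish the simulation theorem. In Section \ref{sec:machines} we deduce Theorems \ref{thm:main} and \ref{thm:undec} and Corollary \ref{cor:exp} from two propositions, which are proved in Sections \ref{sec:sub} and \ref{sec:super}. Theorems \ref{thm:union} and \ref{thm:outer} are proved in Section \ref{sec:two}, and Section \ref{sec:conc} poses some questions.

\section{Notation and preliminaries}\label{sec:prelim}
Logarithms have base $2$. An \emph{embedding} is an injective homomorphism. A $2$-edge-connected graph has at least three vertices, and the union of two such graphs with a common vertex is again $2$-edge-connected.

\subsection*{Processes}
\emph{Step} $i$ of a process leads from time $i-1$ to time $i$. We write $\langle G\rangle_H$ for the final graph of the $H$-process on $G$, and call $G$ \emph{$H$-stable} if $\langle G\rangle_H=G$. The process is monotone: $G'\subseteq G$ implies $G'_i\subseteq G_i$ for all $i$.

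If at most $c$ of $t$ steps are marked, then some $(t-c)/(c+1)$ or more consecutive steps are unmarked. When we restrict attention to these steps and restart the clock at $0$, we say that we \emph{pass to an interval} without marked steps. For bounded $c$ this affects only the constants in our upper bounds.

The necessity in Theorem \ref{thm:main} is simple.

\begin{prop}\label{prop:gap}
If $M_H$ is unbounded, then $M_H(n)=\Omega(\log n)$.
\end{prop}
\begin{proof}
Let $c=v(H)+e(H)$. By induction on $t$, every edge of $G_t$ is present at time $t$ in the process on $G[X]$ for some set $X$ of at most $2c^t$ vertices. Given $t\geq1$ and $n\ge2c^t$, take $G$ with $\tau_H(G)>n^2$, so that $v(G)>n$. Choose an edge added at step $t$ and extend its set $X$ to a set $X'$ of size $n$. By monotonicity, the process on $G[X']$ adds this edge exactly at step $t$. Hence $M_H(n)\ge t$.
\end{proof}

\subsection*{Tools}
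We use three classical results.

\begin{fact}[Erd\H os and Rado \cite{ER}]\label{fact:sun}
For all $a$ and $p$, every sufficiently large family of $a$-element sets contains a \emph{sunflower} of size $p$, that is, $p$ sets whose pairwise intersections are all equal.
\end{fact}

\begin{fact}[Higman \cite{Hig}]\label{fact:hig}
In every infinite sequence of finite lists of vectors from $\ZZ_{\ge0}^c$, some list can be mapped injectively into a later one so that each vector is coordinatewise at most its image.
\end{fact}

\begin{fact}[Hooper \cite{Hoo}]\label{fact:hoo}
It is undecidable whether a given Turing machine has a configuration, with arbitrary state and arbitrary contents of its two-way infinite tape, from which it never halts.
\end{fact}

\section{From a family of graphs to a single graph}\label{sec:lock}
Let $\cP$ and $\cF$ be finite non-empty lists of $2$-edge-connected graphs. The \emph{$\cP$-process} adds in each step all edges that complete a copy of a member of $\cP$. We construct a graph $H$ whose slow processes are essentially the $\cP$-processes that avoid $\cF$. The correspondence is imperfect, because a copy of $P\in\cP$ can be used only if the rest of $H$ fits elsewhere. The next definition describes the resulting defect.

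\begin{dfn}
Fix a set $B$ of vertices and, for each $P\in\cP$, a family $\mathcal A_P$ of subsets of $B$ with $\emptyset\in\mathcal A_P$. A copy of $P$ with vertex set $X$ is \emph{allowed} if $X\cap B\in\mathcal A_P$. The corresponding \emph{obstructed $\cP$-process} adds in each step all edges that complete an allowed copy.
\end{dfn}

Let $P^*$ be the disjoint union of the members of $\cP$. Let $q$ be the largest order of a graph in $\cP$ or $\cF$, and put $k=2(q+v(P^*))$. Call a graph on $\{1,\dots,k\}$ a \emph{brick} if each of its vertices lies in a $2$-edge-connected subgraph that contains a copy of a member of $\cF$. The graph $K_{k/2}\sqcup K_{k/2}$ is a brick, and adding edges to a brick gives a brick. Let $L$ be the disjoint union of all labelled bricks. It contains at least four disjoint copies of members of $\cF$.

We obtain $H=H(\cP,\cF)$ from $L\sqcup P^*$ by adding an isolated vertex $z$, and then an \emph{apex} $u$ adjacent to all other vertices.

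\begin{prop}\label{prop:lock}
There is a constant $C$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Suppose that the $\cP$-process on $G$ runs for $t$ steps and that its final graph contains no copy of $F-f$ with $F\in\cF$ and $f\in E(F)$. Then $M_H(n)\ge t$ for all $n\ge v(G)+v(H)$.
\item For every $n$ there is an initial segment $G_0\subsetneq\dots\subsetneq G_t$ of an obstructed $\cP$-process on at most $n$ vertices such that $|B|\le C$, $t\ge M_H(n)/C-C$, and $G_t$ contains no member of $\cF$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:lock}(a)]
Adding isolated vertices to $G$ does not affect the hypotheses, so assume $v(G)=n-v(H)+2$. Add a disjoint clique $Z$ of order $v(H)-3$, and then a universal vertex $w$. We show by induction that the $H$-process on this graph adds the same edges at the same steps as the $\cP$-process $(G_i)$. Every copy of $P-e$ in $G_i$ extends to a copy of $H-e$ using $Z$ and $w$.

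Conversely, let $\varphi$ embed $H-e$ into the graph at time $i$. The apex has degree at least $v(H)-2$ in $H-e$, so $\varphi(u)\notin Z$. Some copy of a member of $\cF$ in $L-e$ lies in the neighbourhood of $u$ in $H-e$ and has an image avoiding $w$. If $\varphi(u)\in V(G)$, this image would lie in $G_i$. Hence $\varphi(u)=w$.

Each vertex of $L$ lies in a connected subgraph of $L-e$ containing some $F-f$, so $L$ is mapped into $Z$. Thus if $\varphi(e)$ is a non-edge, then $e$ belongs to some $P\in\cP$, and the connected graph $P-e$ is mapped into $G_i$.
\end{proof}

For (b) we first examine stable graphs.

\begin{obs}\label{obs:explode}
If an $H$-process on at least $v(H)$ vertices has a clique of order $v(H)-1$ at time $i$, then the graph at time $i+2$ is complete.
\end{obs}

Indeed, with the missing edge in the role of $uz$, the vertices of the clique become universal in one step, and all other edges appear in the next.

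\begin{lem}\label{lem:stable}
Let $G$ be $H$-stable and not complete, and let $\varphi$ embed $H$ into $G$. Then $w=\varphi(u)$ is the only universal vertex of $G$. Moreover, $G-w$ has a clique $Z$ with $|Z|<v(H)$ which contains
\begin{enumerate}[label=(\roman*)]
\item the image of $L$ under every embedding of $H$,
\item every copy of a member of $\cF$ in $G-w$, and
\item every copy of a member of $\cP$ in $G-w$ that meets $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Any vertex outside $\varphi(H)$ can play the role of $z$, so $w$ is universal. Call an embedding of $L\sqcup P^*$ into $G-w$ a \emph{placement}. By stability, an injection of $V(L\sqcup P^*)$ into $V(G-w)$ that maps all but at most one edge to edges is a placement.

We first show that in every placement the image of every brick $X$ spans a clique. Use downward induction on $e(X)$, the case $X=K_k$ being trivial. If $e$ is a non-edge of $X$, exchange the images of the bricks $X$ and $X+e$, label by label. At most one edge is missing, so this is a placement. The induction hypothesis applies to $X+e$, which now occupies the former image of $X$.

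It follows that the bricks can be permuted freely among their images. Let $x$ and $y$ lie in different images $R$ and $R'$. We can place the two bricks $K_{k/2}\sqcup K_{k/2}$ and $(K_{k/2}\sqcup K_{k/2})+e$ so that each uses half of $R$ and half of $R'$, with $e$ mapped to $xy$. Hence $xy$ is an edge. So in every placement the whole image of $L$ spans a clique.

Let $Z$ be a maximal clique of $G-w$ containing $\varphi(L)$. Observation \ref{obs:explode}, applied to $Z\cup\{w\}$, gives $|Z|\le v(H)-3$.

\begin{clm}\label{clm:absorb}
Let $J\subseteq G-w$ be $2$-edge-connected with $v(J)\le q$. If $J$ meets $Z$ or is a copy of a member of $\cF$, then $V(J)\subseteq Z$.
\end{clm}
\begin{proof}
Select those $P\in\cP$ for which $\varphi(P)$ meets $Z\cup V(J)$. Let $Y$ consist of the vertices of $J$ and of the selected $\varphi(P)$, so that $|Y|\le k/2$. Given $x\in Z$, choose a $k$-set $R$ with $Y\cup\{x\}\subseteq R\subseteq Y\cup Z$. The clique $R\cap Z$ has at least $q$ vertices and so contains a member of $\cF$. Taking unions of intersecting $2$-edge-connected graphs, we see that $G[R]$ is isomorphic to a brick $X$.

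The set $Y\cup Z$ contains $\varphi(L)$ and the selected $\varphi(P)$, and avoids the other $\varphi(P)$. Therefore the clique $Z\setminus R=(Y\cup Z)\setminus R$ is large enough to hold all selected $P$ and all bricks other than $X$. This gives a placement with $X$ on $R$, so $R$ is a clique. As $x$ was arbitrary, $Y\cup Z$ is a clique, and $Y\subseteq Z$ by maximality.
\end{proof}

The claim gives (ii) and (iii). Suppose that $w'\ne w$ is universal. Then $w'\in Z$, and the claim applied to triangles through $w'$ puts every edge of $G-w-w'$ inside $Z$. Since $P^*$ has minimum degree at least two, $Z$ contains $\varphi(L\sqcup P^*)$. This contradicts $|Z|\le v(H)-3$.

Thus every embedding of $H$ maps $u$ to $w$ and restricts to a placement. The image of $L$ spans a clique, so it is covered by copies of a member of $\cF$, and (i) follows from (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lock}(b)]
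Let $(G_i)$ be an $H$-process on $n$ vertices with running time $\tau=M_H(n)$. Put $a=v(H)^2+v(H)$ and $s=\tau-a^2-3$. We may assume $s>2$. Fix an embedding $\varphi$ of $H$ into $G_1$. The vertex $w=\varphi(u)$ is universal in $G_2$.

If a set $A$ of at most $a$ vertices contains $\varphi(H)$, then $\langle G_s[A]\rangle_H$ is not complete. Otherwise $A$ would be a clique at time $s+a^2$, and Observation \ref{obs:explode} would give $\tau\le s+a^2+2$. So Lemma \ref{lem:stable} applies to all these graphs. In particular, every embedding of $H$ into $G_s$ maps $u$ to $w$.

Now let $Z$ be the smallest vertex set with properties (i)--(iii) of the lemma in the graph $G_s$. It is generated by successively adding vertex sets of the three kinds. If $|Z|\ge v(H)$, then at most $v(H)$ additions already generate at least $v(H)$ vertices. Let $A$ consist of $\varphi(H)$ and the copies of $H$, or of members of $\cF$ or $\cP$, used in these additions. The lemma puts all the generated vertices into a clique of $\langle G_s[A]\rangle_H$ of order less than $v(H)$, a contradiction. Hence $|Z|<v(H)$.

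Let $W=V(G_0)\setminus(Z\cup\{w\})$. Then $G_s[W]$ contains no member of $\cF$. For $P\in\cP$ and $2\le i\le s$, let $\cS_i(P)$ be the family of vertex sets of copies of $L\sqcup(P^*-V(P))$ in $G_i-w$. These families are non-empty and increase with $i$. For $2\le i<s$, properties (i) and (iii) show that an edge not inside $Z$ is added at step $i+1$ if and only if it completes a copy of some $P$ that lies in $W$ and misses a member of $\cS_i(P)$.

List the members of $\cS_s(P)$ in order of appearance. \emph{Keep} a member if some set of $v(P)$ vertices misses it but meets all previously kept members. A set of $v(P)$ vertices then misses a member of $\cS_i(P)$ if and only if it misses a kept member of $\cS_i(P)$. The kept sets contain no sunflower of size $v(P)+2$: the set that caused its last member to be kept would avoid the common intersection and meet $v(P)+1$ disjoint sets. By Fact \ref{fact:sun}, boundedly many sets are kept.

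Let $B$ consist of the vertices of $W$ that lie in a kept set for some $P$. Pass to an interval between times $2$ and $s$ in which no kept set appears and no edge is added inside $Z$. On this interval the graphs $G_i[W]$ follow an obstructed $\cP$-process and gain an edge in every step.
\end{proof}

\section{Simulating programs}\label{sec:prog}
Fix finitely many binary relation symbols. A \emph{fact} over a finite set $U$ of \emph{elements} is an expression $\mathsf R(x,y)$ with $x,y\in U$. We abbreviate $\mathsf R(x,x)$ to $\mathsf R(x)$. A \emph{pattern} is a non-empty finite set of facts which is connected when each fact is viewed as an edge between its arguments.

A \emph{rule} $\beta\Rightarrow\eta$ consists of a pattern $\beta$, its \emph{body}, and a fact $\eta$, its \emph{head}, whose arguments occur in $\beta$. An \emph{instance} of the rule is obtained by substituting elements of $U$, not necessarily distinct, for its variables. Instances whose head lies in their body are discarded.

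A \emph{program} consists of finitely many rules and finitely many \emph{forbidden} patterns. A set of facts is \emph{legal} if it contains no injective copy of a forbidden pattern. The \emph{computation} $(\Sigma_i)$ from a set of facts $\Sigma_0$ adds in each step the heads of all instances whose bodies are present.

We will represent each fact by two edges. An arbitrary starting graph may contain just one of the two, which leads to the following notion.

\begin{dfn}\label{dfn:obstructed}
An \emph{obstructed computation} has a set $B\subseteq U$ and a fixed set of \emph{allowed} instances. The latter contains all instances avoiding $B$ and is invariant under the permutations of $U$ that fix $B$ pointwise. At each time every fact is \emph{false}, \emph{latent} or \emph{true}, and every latent fact has an argument in $B$. In each step, all allowed instances make the following moves where possible.
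\begin{itemize}
\item \emph{Forward move:} if the whole body is true, the head becomes true.
\item \emph{Reverse move:} if one fact of the body is latent, the others are true, and the head is not false, then the latent fact of the body becomes true.
\end{itemize}
Nothing else changes. By a \emph{legal obstructed computation of length $t$} we mean $t$ such steps, each changing some fact, after which the set of true facts is legal.
\end{dfn}

These moves are monotone for the order false $<$ latent $<$ true. We will often use that if an instance changes a fact at step $s\ge2$, then one of its facts changed at step $s-1$. For a forward move, a fact of the body changed.

\begin{thm}\label{thm:sim}
From a program $\Pi$ one can effectively construct a connected graph $H=H(\Pi)$ such that, for some constant $C$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item If a computation on $N$ elements runs for $t$ steps and ends in a legal set, then $M_H(n)\ge t$ for all $n\ge CN$.
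\item For every $n$ there is a legal obstructed computation on at most $n$ elements, with $|B|\le C$, of length at least $M_H(n)/C-C$.
\end{enumerate}
\end{thm}

We may assume that there are $r\ge2$ relation symbols. The \emph{gadget} $Q$ has a clique $Y=Y_1\sqcup\dots\sqcup Y_{2r}$, its \emph{core}, where $|Y_j|=2j$. Its remaining vertices, the \emph{ports}, form classes $X_1,\dots,X_{2r}$, and each port in $X_j$ has neighbourhood $Y_j$. Each relation symbol $\mathsf R$ has two classes of its own: a single vertex, the \emph{$\mathsf R$-source}, and two vertices, the \emph{$\mathsf R$-pair}.

For a set $\Sigma$ of facts over $U$, the graph $\Gamma(\Sigma)$ has disjoint gadgets $Q_x$ for $x\in U$. For each fact $\mathsf R(x,y)\in\Sigma$, it has the two edges from the $\mathsf R$-source of $Q_x$ to the $\mathsf R$-pair of $Q_y$. For a pattern, taken over the elements occurring in it, this graph is $2$-edge-connected.

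\begin{lem}\label{lem:rigid}
For $e\in E(Q)$, every embedding of $Q-e$ into $\Gamma(\Sigma)$ maps all the sets $X_j$ and $Y_j$ onto the corresponding sets of a single gadget $Q_x$. In particular, automorphisms of $Q$ preserve these sets.
\end{lem}
\begin{proof}
The ports of $\Gamma(\Sigma)$ induce a bipartite graph, so a clique containing a port has at most $4r+2<|Y|-1$ vertices. Each core vertex of $Q-e$ lies in a clique of order $|Y|-1$, so it is mapped to a core vertex. By connectivity, $Y$ is mapped onto the core of one gadget $Q_x$. Every port retains a neighbour in $Y$, so the ports are mapped bijectively to those of $Q_x$.

A port in $X_j$ retains at least $2j-1$ neighbours, so it goes to a class of index at least $j$. Bijectivity forces equality. Hence every $Y_j$, with at most one exception caused by $e$, is mapped onto its counterpart. The remaining one must be too.
\end{proof}

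\begin{proof}[Proof of Theorem \ref{thm:sim}]
Let $\cP$ consist of the following graphs:
\begin{itemize}
\item the gadget $Q$;
\item the \emph{repair graphs} $\Gamma(\{\mathsf R(x,y)\})$ and $\Gamma(\{\mathsf R(x,x)\})$ for each $\mathsf R$;
\item for each rule and each way of identifying some of its variables that gives an instance $\beta\Rightarrow\eta$, the graph $\Gamma(\beta)$ together with \emph{one} of the two edges of $\eta$.
\end{itemize}
The two choices for that edge give isomorphic graphs on the same vertex set, since exchanging the vertices of a pair is an automorphism of $\Gamma(\beta)$. Let $\cF$ consist of the graphs $\Gamma(\gamma)$ for the forbidden patterns $\gamma$, and of all unions of two distinct copies of $Q$ with a common vertex. Put $H=H(\cP,\cF)$.

(a) Let $P\in\cP$. By Lemma \ref{lem:rigid}, an embedding of $P-e$ into $\Gamma(\Sigma)$ maps gadgets to gadgets and respects the classes. Each fact represented in $P$ by two edges retains one of them, so its image lies in $\Sigma$. Thus $e$ can be mapped to a non-edge only if it is the single edge of a head whose body is present. In that case both edges of the head are added. Consequently
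\begin{equation}\label{eq:faithful}
\text{the $\cP$-process on $\Gamma(\Sigma_0)$ is $(\Gamma(\Sigma_i))_{i\ge0}$.}
\end{equation}
For the same reason, a copy of $\Gamma(\gamma)-f$ in $\Gamma(\Sigma)$ yields a copy of $\gamma$ in $\Sigma$. If the union of two intersecting copies of $Q$, minus an edge, embeds into $\Gamma(\Sigma)$, then both copies are mapped isomorphically onto the same gadget, so they are equal. Hence
\begin{equation}\label{eq:safe}
\text{if $\Sigma$ is legal, then $\Gamma(\Sigma)$ contains no $F-f$ with $F\in\cF$.}
\end{equation}
Now apply Proposition \ref{prop:lock}(a).

(b) Take $G_0\subsetneq\dots\subsetneq G_t$ from Proposition \ref{prop:lock}(b). Our elements are the copies of $Q$ in $G_t$. They are vertex-disjoint and have well-defined classes of ports. Let $B$ be the set of elements meeting the obstructing vertex set. Declare a fact false, latent or true at time $i$ according as $G_i$ contains none, one or both of its edges. The true facts always form a legal set.

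Every copy of a member of $\cP$ completed in the process lies in $G_t$, so its gadgets are elements. The first gadget edge that an element receives therefore completes it. Thus each gadget lacks at most one edge in $G_0$, and those outside $B$ are complete at time $1$, as $Q\in\cP$.

When an edge of a fact is added, either the other edge is already present, or the fact is a head and both edges are added together. So no fact ever becomes latent. By the repair graphs, every fact that is still latent at time $2$ has an argument in $B$.

Pass to an interval after time $2$ in which no gadget edge is added. Discard the elements that are incomplete during this interval, since no completed copy uses them. Also discard the first step of the interval, after which the repair graphs add nothing. Call an instance allowed if the corresponding copy of its graph in $\cP$ is allowed. This has the invariance required in Definition \ref{dfn:obstructed}. Completing an edge of a head is now a forward move, and completing an edge of a body is a reverse move. What remains is the required obstructed computation.
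\end{proof}

\section{Machines and running times}\label{sec:machines}
A \emph{machine} has finitely many states, finitely many stacks over a finite alphabet, and finitely many \emph{transitions} between states. Each transition pushes a specified symbol onto one stack, pops a specified symbol from one stack, or leaves the stacks alone. A \emph{run} is a sequence of consecutive transitions that can be carried out from \emph{some} state and \emph{some} contents of the stacks.

Certain transitions are called \emph{ticks}, and we require that no tick can directly follow a tick. A \emph{round} is a run consisting of a tick followed by zero or more non-ticks. Let $\tk(n)$ be the largest number of ticks in a run of length at most $n$, and let
\[
\cost(n):=\max\sum_j\log(2\ell_j),
\]
where the maximum is over all runs of length at most $n$ that are concatenations of rounds, and $\ell_1,\ell_2,\dots$ are the lengths of these rounds.

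\begin{prop}\label{prop:sub}
For every machine there are a program $\Pi$ and a constant $C$ such that $H=H(\Pi)$ satisfies, for all large $n$,
\[
\cost(n/C)-1\le M_H(n)\le C(\log n+\cost(n)).
\]
\end{prop}

\begin{prop}\label{prop:super}
From a machine one can effectively construct programs $\Pi$ and $\Pi'$ whose graphs $H$ and $H'$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item For some $C$ and all large $n$, $\frac nC\tk(n/C)\le M_H(n)\le Cn(1+\tk(n))$.
\item Suppose that the machine has no ticks. Then $M_{H'}(n)=O(1)$ if its runs have bounded length, and $M_{H'}(n)=\Omega(n)$ otherwise.
\end{enumerate}
\end{prop}

We first derive the main results from these propositions. This requires machines that tick at a prescribed rate, whatever configuration they start in.

\begin{lem}\label{lem:counter}
Let $h\colon\NN\to[1,\infty)$ be such that $h(n)$ and $n/h(n)$ are non-decreasing. Suppose that an integer $g(m)=\Theta(h(2^m))$ can be computed in time polynomial in $m$. Then some machine has $\tk(n)=\Theta(h(n))$. If moreover $h(n)\ge\log n$, then some machine has $\cost(n)=\Theta(h(n))$.
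\end{lem}
\begin{proof}
If $h$ is bounded, a machine consisting of one tick will do. So let $h$ be unbounded, and scale $g$ so that $g(m)\ge h(2^m)$. Put $\varepsilon=0$ for the first assertion and $\varepsilon=1$ for the second, and give a round of length $\ell$ the \emph{weight} $w(\ell)=1+\varepsilon\log\ell$. Note that $w(n)=O(h(n))$. We need the largest total weight in a run of length at most $n$ to be $\Theta(h(n))$.

Put $\theta_0=1$. Given $\theta_k$, let $m_k$ be the least $m\ge0$ with $g(m)\ge\theta_k$. Call $k$ a \emph{record} if $m_k-k>m_j-j$ for all $j<k$. Let $\theta_{k+1}=2\theta_k+\varepsilon m_k$ if $k$ is a record, and $\theta_{k+1}=2\theta_k$ otherwise. Finally let $d_k=m_j$, where $j$ is the last record up to $k$. Then $m_0=0$, the sequences $m_k$ and $d_k$ are non-decreasing, and $m_k\le d_k+k$.

If $\varepsilon=1$, then $g(m)\ge m$ and so $m_k\le\theta_k$. In both cases, therefore, $2\theta_k\le\theta_{k+1}\le3\theta_k$. The minimality of $m_k$ and the inequality $h(2n)\le2h(n)$ give $h(2^{m_k})=\Theta(\theta_k)$. For $j\le k$ we obtain $2^{m_k-m_j}\ge h(2^{m_k})/h(2^{m_j})=\Omega(2^{k-j})$, that is,
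\begin{equation}\label{eq:records}
m_j-j\le m_k-k+O(1).
\end{equation}

The machine keeps a binary counter on its first stack, with the least significant bit on top. It has a single tick. After the tick it pushes a marker onto every other stack, and until the next tick it never looks below these markers. These stacks can thus serve as the initially blank tapes of a Turing machine. Next it increments the counter by popping $k$ ones and a zero, and pushing a one and $k$ zeros. We call $k$ the \emph{level} of the round. It then computes $d_k$, counts to $2^{d_k}$ in binary, and returns to the state before the tick.

Computing $d_k$ takes time polynomial in $k+m_k\le2k+d_k$. Hence the length $\lambda_k$ of a complete round of level $k$ satisfies
\[
2^{d_k}\le\lambda_k=O\bigl(2^{d_k}+(k+1)^{c}\bigr)
\]
for some constant $c$. We claim that
\begin{equation}\label{eq:sums}
\sum_{k\le K}2^{K-k}\lambda_k=O(2^{m_K})
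\qquad\text{and}\qquad
\sum_{k\le K}2^{K-k}w(\lambda_k)=\Theta(\theta_K).
\end{equation}
Let $j$ range over the records up to $K$. The integers $m_j-j$ are distinct, so \eqref{eq:records} gives
\[
\sum_{k\le K}2^{d_k-k}\le2\sum_j2^{m_j-j}=O(2^{m_K-K}).
\]
Also $\sum_k2^{-k}(k+1)^c=O(1)$, and $2^{m_K-K}=\Omega(1)$ by \eqref{eq:records} with $j=0$. This proves the first estimate. For the second, $\sum_{k\le K}2^{-k}d_k$ lies between $\sum_j2^{-j}m_j$ and twice that sum. So the second sum in \eqref{eq:sums} has the same order as $2^{K+1}+\varepsilon\sum_j2^{K-j}m_j=\theta_{K+1}$.

When the counter starts at zero, the first $2^{K+1}-1$ rounds consist of $2^{K-k}$ rounds of level $k$ for each $k\le K$. By \eqref{eq:sums} they have total length at most $C2^{m_K}$ for some constant $C$, and total weight $\Omega(\theta_K)$. For large $n$, choose $K$ maximal with $C2^{m_K}\le n$. Then $h(n)=O(h(2^{m_{K+1}}))=O(\theta_K)$, which proves the lower bound.

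For the upper bound, take any run of length at most $n$. Discard the part before its first tick, and its last round, which has weight at most $w(n)$. If $t\geq1$ complete rounds remain, choose $K$ with $2^K\le t<2^{K+1}$. Their levels are the numbers of trailing ones in $t$ consecutive integers. So the number of rounds of level at least $k$ is $\lfloor t/2^k\rfloor$ or $\lceil t/2^k\rceil$. If $j$ is the last record up to $K$, it follows that
\[
n\ge2^{K-j}2^{m_j}\ge2^{m_K},
\]
and hence $\theta_K=O(h(n))$. At most one round has level above $K$, and its weight is at most $w(n)$. The others have total weight $O(\theta_K)$ by \eqref{eq:sums}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity follows from Proposition \ref{prop:gap}. For bounded $f$ take $H=K_2$. Otherwise let $h(n)=f(n)/n^d$. After making $h$ constant on an initial segment and multiplying it by a constant, we may assume that it satisfies the hypotheses of Lemma \ref{lem:counter}, with $h(n)\ge\log n$ if $d=0$. Apply Proposition \ref{prop:sub} if $d=0$, and Proposition \ref{prop:super}(a) if $d=1$. The upper and lower bounds match because $h(\lfloor n/C\rfloor)=\Theta(h(n))$.
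\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
The conditions on $\alpha$ are necessary because $M_H$ is computable and $M_H(n)\le n^2$. Conversely, write $\alpha=d+\beta$ with $d\in\{0,1\}$ and $\beta\in[0,1]$, and take an algorithm that lists rationals in $[0,1]$ converging to $\beta$. Let $\beta_m$ be its last output within $m$ steps (or $0$ if there is none), rounded to a multiple of $2^{-m}$. Define $h$ by $\log h(2^m)=\beta_1+\dots+\beta_m$, with $\log h(n)$ linear in $\log n$ between powers of two. Then $h(n)=n^{\beta+o(1)}$, and both $h(n)+\log n$ and $nh(n)$ are regular. Apply Theorem \ref{thm:main} to the former if $d=0$ and to the latter if $d=1$.

For the last assertion, let $\beta_m\in\{0,1\}$ be the parity of the largest $j$ with $j!\le m$, and use $nh(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
(a) Represent a Turing machine as a machine without ticks. The scanned symbol is stored in the state and the two halves of the tape on two stacks, so that each move is a push followed by a pop. By compactness, there are arbitrarily long runs if and only if the Turing machine has a configuration from which it never halts. Now use Proposition \ref{prop:super}(b) and Fact \ref{fact:hoo}.

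(b) Given a Turing machine, modify the machine of Lemma \ref{lem:counter} as follows. After incrementing the counter, a round of level $k$ simulates $k$ moves of the Turing machine on empty input. If that has halted, our machine stops, and otherwise it proceeds to the next tick. If the Turing machine halts, then $\tk(n)=O(1)$. If it does not, then rounds of level $k$ have length polynomial in $k$, so $\tk(n)=\Theta(n)$. Proposition \ref{prop:super}(a) thus reduces the halting problem to (b).
\end{proof}

\subsection*{Encoding runs}
Both propositions use the same description of a run by facts. There is a relation $\rS_\delta$ for each transition $\delta$, and there are relations $\In_\sigma,\Out_\sigma$ for each stack $\sigma$. In the body of a rule, $\Step_\delta(x,y)$ stands for $\rS_\delta(x,y)$ together with facts $\In_\sigma(x,a_\sigma)$ and $\Out_\sigma(x,b_\sigma)$ for all $\sigma$, where $a_\sigma,b_\sigma$ are new variables. These latter facts are the \emph{pointers} of $x$. They name the contents of the stacks before and after the transition.

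We impose the following conditions on legal sets. Here $\delta(x)$ is the transition of the $\rS$-fact with first argument $x$, and each conclusion is required only when its terms are defined.
\begin{enumerate}[label=(M\arabic*)]
\item Each element is the first argument of at most one $\rS$-fact and the second argument of at most one. Each $\In_\sigma$ and $\Out_\sigma$ is a partial function.
\item If $\rS_\delta(x,y)$, then $\delta(y)$ starts in the state where $\delta$ ends, and $\Out_\sigma(x)=\In_\sigma(y)$ for all $\sigma$.
\item If $\delta(x)$ leaves $\sigma$ alone, then $\In_\sigma(x)=\Out_\sigma(x)$.
\item If $\delta(x)$ pushes onto $\sigma$, $\delta(x')$ pops from $\sigma$, and $\Out_\sigma(x)=\In_\sigma(x')$, then the two symbols agree and $\Out_\sigma(x')=\In_\sigma(x)$.
\end{enumerate}
A violation of any of these is witnessed by a connected set of boundedly many facts, so they amount to finitely many forbidden patterns. The same applies to all conditions imposed later.

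\begin{lem}\label{lem:run}
If a legal set contains $\Step_{\delta_j}(x_{j-1},x_j)$ for $j=1,\dots,m$, then $\delta_1\cdots\delta_m$ is a run. Conversely, every run of length $m\geq1$ has such an encoding, with distinct $x_0,\dots,x_m$, which satisfies \textup{(M1)--(M4)} and uses $O(m)$ elements.
\end{lem}
\begin{proof}
Consecutive transitions fit together by (M2). Fix a stack, and match its pushes and pops like brackets. By induction on length, (M2)--(M4) show that a balanced segment starts and ends with the same name for this stack. A matched push and pop enclose a balanced, possibly empty, segment, so their symbols agree by (M4). The unmatched pops are made possible by choosing the initial contents. For the converse, use one element for each word that occurs on a stack during the run, and let the pointers name the actual contents.
\end{proof}

\section{The sublinear regime}\label{sec:sub}
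In this section we prove Proposition \ref{prop:sub}. The program has further relations $\rA,\rN,\rT,\Own,\Own'$ and the following rules.
\begin{enumerate}[label=(A\arabic*)]
\item $\rT(x,y)\Rightarrow\rT(y,x)$, \ and \ $\rT(x,y),\rT(y,z)\Rightarrow\rT(x,z)$.
\item $\Own(x,i)\Rightarrow\Own'(x,i)$.
\item $\rA(i),\Own(x,i),\Step_\delta(x,y)\Rightarrow\rT(x,y)$, for each non-tick $\delta$.
\item $\Own'(x,i),\rS_\delta(x,y),\rT(z,z)\Rightarrow\rA(i)$, for each non-tick $\delta$ and $z\in\{x,y\}$.
\item $\Step_\delta(i,x),\rN(i,j),\rT(x,j)\Rightarrow\rA(j)$, for each tick $\delta$.
\end{enumerate}
Think of $i$ as the start of a round and the owner of its non-ticks, and of $j$ as the start of the next round. Once $i$ is active, meaning that $\rA(i)$ holds, (A3) and (A1) check in logarithmic time that the whole round is present. Then (A5) activates $j$. An initial set of facts could skip part of this check by containing some $\rT$-facts already. Rule (A4) then activates the owner at once, so that the round no longer waits for its predecessor.

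Given a set of facts, let $V_i$ be the set of arguments of those facts $\rS_\delta(x,y)$ for which $\delta$ is a non-tick and $\Own(x,i)$ or $\Own'(x,i)$ holds. Call two elements \emph{linked} if they are the arguments of a $\rT$-fact, in either order. Besides (M1)--(M4), legal sets must satisfy the following.
\begin{enumerate}[label=(L\arabic*)]
\item The relations $\Own$, $\Own'$, $\rN$ and the inverse of $\rN$ are partial functions.
\item For $i\ne i'$, the sets $V_i$ and $V_{i'}$ are disjoint, and no element is linked to elements of both.
\item If $\rS_\delta(i,x)$ holds for a tick $\delta$ and $x\in V_{i'}$, then $i'=i$.
\end{enumerate}

We first show that obstructions do not slow down (A1) by much.

\begin{lem}\label{lem:closure}
An obstructed computation of the rules \textup{(A1)} alone, on $n$ elements and with $|B|\le b$, makes no change after step $\log n+O_b(1)$.
\end{lem}
\begin{proof}
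Call an assignment of values to the facts \emph{closed} if $\rT$ is symmetric and transitive outside $B$. Replacing the initial relation outside $B$ by its symmetric transitive closure gives a closed assignment, which lies between those at times $0$ and $\lceil\log n\rceil+2$. By monotonicity, it suffices to show that computations from closed assignments have bounded length.

Suppose not. Then there is a sequence of such computations, and a fact $\alpha_m$ in the $m$th of them which becomes true at step $t_m$, where $t_1<t_2<\cdots$. Up to renaming the elements outside $B$ there are only finitely many instances. Passing to a subsequence, we may assume that the following are the same for all $m$: the set $B$, the initial values of the facts within $B$, the allowed kinds of instance, and those arguments of $\alpha_m$ that lie in $B$, with their positions.

Partition the elements outside $B$ into the components of the initial relation $\rT$ on them. A fact on two distinct such elements is true if they lie in the same component, and false otherwise. Colour each $x\notin B$ by the initial values of $\rT(x,x)$, $\rT(x,y)$ and $\rT(y,x)$ for $y\in B$, and by the positions, if any, in which $x$ occurs in $\alpha_m$. Describe each component by the vector counting its elements of each colour.

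By Fact \ref{fact:hig}, for some $m<m'$ there is an injection from the elements of computation $m$ to those of computation $m'$ that fixes $B$, preserves initial values and sends $\alpha_m$ to $\alpha_{m'}$. It sends allowed instances to allowed instances, so $t_{m'}\le t_m$ by monotonicity. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
For the lower bound, take a run attaining $\cost(n/C)$. Only its last round can have length one, and in that case we delete it, losing $1$. Encode the run by Lemma \ref{lem:run}. For each round, leading from $x_a$ to $x_b$ say, add $\rN(x_a,x_b)$ and $\Own(x_c,x_a)$ for $a<c<b$. Finally add $\rA(x_0)$.

Then $V_{x_a}=\{x_{a+1},\dots,x_b\}$. All $\rT$-facts stay inside these sets, so the final set is legal. The first $\rT$-facts in $V_{x_a}$ appear one step after $\rA(x_a)$ and form a path. Each application of (A1) at most doubles the distance spanned along this path. So, with $\ell=b-a\ge2$, the fact $\rA(x_b)$ appears at least $2+\log(\ell-1)\ge\log(2\ell)$ steps after $\rA(x_a)$. For large $C$, Theorem \ref{thm:sim}(a) gives the lower bound.

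For the upper bound, by Theorem \ref{thm:sim}(b) it suffices to bound the length of a legal obstructed computation on at most $n$ elements with $|B|=O(1)$. Use the facts that are true at its end to define the sets $V_i$, and also the following notions. Let $B^+$ be the set of elements within distance two of $B$ in the graph of $\rS$-facts and $\rN$-facts. Call $i$ \emph{tainted} if $i\in B^+$, or if an element of $V_i$ lies in $B$ or is linked to an element of $B$. Call a fact \emph{exceptional} if both its arguments lie in $B^+$, or if it is $\rA(i)$ for a tainted $i$.

By (M1), (L1) and (L2) there are boundedly many exceptional facts. Pass to an interval in which none of them changes, keeping the definitions just made. On this interval the $\rS$-facts and $\rN$-facts are constant, since they can change only by reverse moves, and would then be exceptional. A $\rT$-fact changed by a reverse move of (A4) or (A5) would also be exceptional. So $\rT$-facts change only by (A1) and by forward moves of (A3).

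\begin{clm}\label{clm:inject}
If a forward move of \textup{(A3)} with owner $i$ changes $\rT(x,y)$ at step $s\ge3$, then $\rA(i)$ became true at step $s-1$.
\end{clm}
\begin{proof}
Otherwise $\Own(x,i)$ or a pointer of $x$ became true at step $s-1\geq2$, necessarily by a reverse move. This was not a move of (A2). Indeed, as long as $\Own(x,i)$ is latent, $\Own'(x,i)$ cannot cease to be false, so such a move would have been made at step $1$.

It was therefore a move of (A3) or (A5) using the $\rS$-fact out of $x$, which is unique by (M1). Hence the rule was (A3) and its head was $\rT(x,y)$. So $\rT(x,y)$ was not false at time $s-2$. As it changes at step $s$, it was latent. Thus $x$ or $y$ lies in $B$, and $\rT(x,y)$ is exceptional, a contradiction.
\end{proof}

Call $i$ \emph{late} if $\rA(i)$ becomes true at a step $t(i)\ge4$ of our interval. A late element is not tainted. For late $i$, let $E_i$ be the graph on $V_i$ formed by the facts $\rT(x,y)$ that (A3), with owner $i$, makes true at step $t(i)+1$.

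\begin{clm}\label{clm:late}
Let $i$ be late. No $\rT$-fact with an argument in $V_i$ is true at time $t(i)$. If such a fact becomes true later, then its arguments lie at a finite distance $d$ in $E_i$, and it becomes true no later than step $t(i)+3+\log(d+1)$.
\end{clm}
\begin{proof}
Let $z\in V_i$, as witnessed by $\rS_\delta(x,y)$ and one of $\Own(x,i)$ and $\Own'(x,i)$. These facts avoid $B$, so they are never latent. It follows that $\rS_\delta(x,y)$ and $\Own'(x,i)$ are true at time $1$. Every true $\rT$-fact at $z$ also avoids $B$. If one were true at time $0$, then $\rT(z,z)$ would be true at time $2$ and $\rA(i)$ at time $3$, although $i$ is late.

A $\rT$-fact at $V_i$ that becomes true avoids $B$, so it does so by a forward move. If the rule is (A3), then the owner is $i$ by (L2), and the step is $t(i)+1$ by Claim \ref{clm:inject}. If the rule is (A1), then each argument of the head already occurs in a true $\rT$-fact. By induction, the true $\rT$-facts at $V_i$ appear after time $t(i)$ and lie in the symmetric transitive closure of $E_i$. All instances of (A1) inside $V_i$ are allowed, which gives the time bound.
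\end{proof}

Let $U_0$ be the set of elements lying in no $V_i$ with $i$ late. By Claim \ref{clm:late}, no true $\rT$-fact joins $U_0$ to its complement. By Claim \ref{clm:inject}, after step $4$ the $\rT$-facts inside $U_0$ change only by (A1). An instance making such a change has a true body afterwards, so it lies inside $U_0$. By Lemma \ref{lem:closure} there is therefore a time $t_0=O(\log n)$ after which no $\rT$-fact inside $U_0$ changes.

\begin{clm}\label{clm:previous}
Let $j$ be late with $t(j)>t_0+1$. Then there is a late $i$ such that true facts encode a round, of length $\ell$ say, leading from $i$ to $j$, with its non-ticks in $E_i$, and
\[
t(i)<t(j)\le t(i)+4\log(2\ell).
\]
\end{clm}
\begin{proof}
As $j\notin B$, the fact $\rA(j)$ is false until a forward move makes it true. By Claim \ref{clm:late} the rule is not (A4). So it is (A5), with body $\Step_\delta(i,x),\rN(i,j),\rT(x,j)$ say. By (M1) and (L1), a reverse move that changes a pointer of $i$ has head $\rA(j)$, so none has been made yet. Hence $\rT(x,j)$ became true at step $t(j)-1>t_0$.

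It follows that $x$ and $j$ lie in $V_{i'}$ for a late $i'$, and $i'=i$ by (L3). By Claim \ref{clm:late} they are at a finite distance $d$ in $E_i$. The only $\rS$-fact into $x$ is a tick, so by (M1) the component of $x$ in $E_i$ is a directed path starting at $x$. Each of its edges carries a true $\Step$, as it was produced by (A3). This gives a round of length $\ell=d+1$ from $i$ to $j$. Claim \ref{clm:late} also gives $t(i)<t(j)\le t(i)+4+\log\ell$.
\end{proof}

Start from any late $j$ and apply Claim \ref{clm:previous} repeatedly, until reaching an element that is active by time $t_0+1$. By Lemma \ref{lem:run} the rounds obtained form a run. Their starting elements are distinct and the sets $V_i$ are disjoint, so no $\rS$-fact is used twice. By (M1) the run has length at most $n$. Therefore
\[
t(j)\le t_0+1+4\cost(n).
\]
Together with Claim \ref{clm:late}, this shows that no $\rA$-fact or $\rT$-fact changes after some time $t_1=O(\log n+\cost(n))$.

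Only pointers, $\Own$-facts and $\Own'$-facts can change after that. In any one instance, all facts of these kinds have the same first argument. So if such a fact with first argument $x$ changes at a step $s>t_1+1$, then another with first argument $x$ changed at step $s-1$. By (M1) and (L1), only boundedly many of them become true for each $x$. The interval thus has length at most $t_1+O(1)$, as required.
\end{proof}

\section{The superlinear regime}\label{sec:super}
Here we can afford to follow a run one transition at a time. At each tick, the process must walk along a long path, which is shared by all ticks.

\begin{proof}[Proof of Proposition \ref{prop:super}]
The program $\Pi$ has the following rules.
\begin{enumerate}[label=(B\arabic*)]
\item $\rA(x),\Step_\delta(x,y)\Rightarrow\rA(y)$, for each non-tick $\delta$.
\item $\rA(x),\First(x,v)\Rightarrow\rW(x,v)$.
\item $\rW(x,v),\rN(v,v')\Rightarrow\rW(x,v')$.
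\item $\rW(x,v),\Last(v),\Step_\delta(x,y)\Rightarrow\rA(y)$, for each tick $\delta$.
\end{enumerate}
A set is legal if it satisfies (M1)--(M4) and both $\rN$ and its inverse are partial functions. The program $\Pi'$ has the same legal sets and only the rules (B1).

For the lower bound in (a), encode a run of length at most $m$ on $x_0,x_1,\dots$. Add a directed $\rN$-path $v_1,\dots,v_m$ on new elements, the facts $\First(x_j,v_1)$ for all $j$, and the facts $\Last(v_m)$ and $\rA(x_0)$. The computation stays legal, uses $O(m)$ elements, and spends at least $m$ steps on each tick. Similarly, under $\Pi'$ a run of length $m$ without ticks gives a computation with $m$ steps. Theorem \ref{thm:sim}(a) yields both lower bounds.

Now consider a legal obstructed computation of $\Pi$ on at most $n$ elements with $|B|=O(1)$. Only boundedly many facts of the forms $\rS_\delta(x,y)$, $\rN(x,y)$, $\Last(x)$ and $\rA(x)$ with an argument in $B$ ever become true. Pass to an interval in which none of these changes. Then $\rS$, $\rN$ and $\Last$ are constant, and $\rA$-facts change only from false to true, by forward moves. Let $t(x)$ be the step at which $\rA(x)$ changes, if it does.

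The \emph{row} of $x$ consists of its pointers and the facts $\First(x,v)$ and $\rW(x,v)$. It has $O(n)$ facts. Apart from constant facts, an instance that makes a move involves only the row of one element $x$, the fact $\rA(x)$, and the fact $\rA(y)$ for the unique $\rS$-successor $y$ of $x$.

Suppose that $\rA(y)$ is made true by an instance containing $\Step_\delta(x,y)$. The pointers of $x$ have not changed before, since a reverse move changing them has head $\rA(y)$. So if $\delta$ is a non-tick, then $t(y)=1$ or $t(y)=t(x)+1$. If $\delta$ is a tick, go backwards from step $t(y)-1$. Every step changes a fact in the row of $x$, until we reach step $t(x)$ or the start of the interval. So either $t(y)=O(n)$, or $t(x)<t(y)\le t(x)+O(n)$.

Tracing back from $y$ in this way gives a sequence of distinct elements, which by Lemma \ref{lem:run} encodes a run of length at most $n$. Hence $t(y)=O(n(1+\tk(n)))$. After the last change of an $\rA$-fact, the rows evolve independently, so they stop within $O(n)$ steps. Theorem \ref{thm:sim}(b) now gives (a).

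For $\Pi'$, the same argument bounds $t(y)$ by the largest length of a run. After the last change of an $\rA$-fact the rows stop within $O(1)$ steps, since only pointers can change and each element has boundedly many true pointers. This proves (b).
\end{proof}

\section{Disjoint unions and outerplanar graphs}\label{sec:two}
Both constructions in this section use that $(1,1)$ has order $p(p+1)$ in $\ZZ_p\times\ZZ_{p+1}$.

\begin{proof}[Proof of Theorem \ref{thm:union}]
For $j\in\{1,2\}$, let $\Pi_j$ have the single rule
\[
\rW_j(x,y),\ \rN(x,x'),\ \rN'(y,y')\ \Rightarrow\ \rW_{3-j}(x',y').
\]
In both programs a set is legal if $\rN$, $\rN'$ and their inverses are partial functions. Write $H_j=H(\Pi_j)=H(\cP_j,\cF)$. The graphs in $\cP_1$ and $\cP_2$ have the same orders, so $H_1$ and $H_2$ are built from the same graph $L$.

In a legal obstructed computation of $\Pi_j$ with $|B|=O(1)$, boundedly many facts of $\rN$ and $\rN'$ change. Pass to an interval in which none does. Only instances whose $\rN$-fact and $\rN'$-fact are true can make moves, and no fact of $\rW_1$ or $\rW_2$ lies in two such instances. After an instance has made a move, all its facts are true. So the interval has length at most one, and $M_{H_j}(n)=O(1)$ by Theorem \ref{thm:sim}(b).

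For the union, let $\Sigma_0$ consist of a directed $\rN$-cycle of length $p$, a disjoint directed $\rN'$-cycle of length $p+1$, and one $\rW_1$-fact from the first cycle to the second. Add boundedly many new elements and facts so that each member of $\cP_1$ and $\cP_2$ has two copies in $\Gamma(\Sigma_0)$, each in a component of its own. This can be done legally, as each member involves at most one $\rN$-fact and one $\rN'$-fact.

With both rules, the computation from $\Sigma_0$ stays legal and lasts at least $p(p+1)-1$ steps. Let $G$ be $\Gamma(\Sigma_0)$ with any number of isolated vertices added. By \eqref{eq:faithful} and \eqref{eq:safe}, the $(\cP_1\cup\cP_2)$-process $(G_i)$ on $G$ lasts equally long and never contains any $F-f$ with $F\in\cF$.

Add disjoint cliques $Z_1,Z_2$ of order $v(L)$, and vertices $w_1,w_2$, where $w_j$ has neighbourhood $Z_j\cup V(G)$. We claim that the $(H_1\sqcup H_2)$-process on this graph adds the same edges at the same steps as $(G_i)$. Thanks to the spare components, every copy of $P-e$ in $G_i$ extends to a copy of $(H_1\sqcup H_2)-e$.

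Conversely, consider an embedding of $(H_1\sqcup H_2)-e$ at time $i$. An apex cannot go to $Z_1\cup Z_2$, where degrees are too small. Nor can it go to $V(G)$, since its neighbourhood contains a member of $\cF$ whose image avoids $w_1$ and $w_2$. So the apexes go to $w_1$ and $w_2$. As in Proposition \ref{prop:lock}(a), the two copies of $L$ are mapped into $Z_1\cup Z_2$, and they fill it. All but at most one of their vertices go to the clique adjacent to the image of their apex, and hence all do, by counting. Everything else is mapped into $V(G)$. So a new edge completes a member of $\cP_1\cup\cP_2$ in $G_i$, proving the claim. Taking $p=\Theta(n)$ finishes the proof.
\end{proof}

The last construction is explicit and does not use programs.

\begin{proof}[Proof of Theorem \ref{thm:outer}]
Let $J$ be obtained from a path $a_0a_1a_2a_3$ by extending each edge to a $4$-cycle with two new vertices. Colour the ten vertices of $J$ with the colours $1,\dots,9$ so that only $a_0$ and $a_3$ share a colour. Let $J'$ be a disjoint copy, coloured likewise with $10,\dots,18$. Form $H_0$ from $J\sqcup J'$ by adding $a_0a_0'$ and $a_3a_3'$.

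For $k\ge4$, let $D_k$ consist of a path on $k$ vertices, a \emph{root} adjacent to all of them, and a new common neighbour for the ends of each edge of the path. It has $2k-1$ non-root vertices. After the deletion of any edge, these still induce a connected graph, and the root still lies in a triangle. Obtain $H$ by attaching $D_{40-c}$ and $D_{40+c}$, by their roots, to each vertex of $H_0$ of colour $c$. Both $H_0$ and $D_k$ are outerplanar and $2$-edge-connected, and hence so is $H$.

Given a triangle-free graph $G$ coloured with $1,\dots,18$, form $\widehat G$ by attaching two cliques at each vertex of colour $c$, with $79-2c$ and $79+2c$ new vertices.

\begin{clm}
Every embedding $\varphi$ of $H-e$ into $\widehat G$ maps $V(H_0)$ into $V(G)$ preserving colours, and maps each attached $D_k$ into an attached clique.
\end{clm}
\begin{proof}
Let $v\in V(H_0)$. The graph $H-e$ is the union of two connected graphs sharing only $v$: the part attached at $v$, and the rest. Each has at least $159$ vertices, whereas an attached clique has at most $115$ new vertices. If $\varphi(v)$ were a new vertex of a clique attached at $x$, then both parts would have to use $x$. Hence $\varphi(v)\in V(G)$.

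Each $D_k$ at $v$ retains a triangle through $v$. As $G$ is triangle-free, this triangle is mapped into a clique attached at $\varphi(v)$, and by connectivity so is all of $D_k$. The two graphs attached at $v$ have $158$ non-root vertices in total, so they exactly fill the two cliques at $\varphi(v)$. Thus the colours agree.
\end{proof}

So, for as long as the graph on $V(G)$ stays triangle-free, the $H$-process on $\widehat G$ adds precisely the edges that complete colour-preserving copies of $H_0$ on $V(G)$.

Let $p\ge3$, and take vertices $x_i$ for $i\in\ZZ_p$ and $y_j$ for $j\in\ZZ_{p+1}$. For each $i$ add a copy of $J$ with $a_0=x_i$, $a_3=x_{i+1}$ and all other vertices new. Do the same with $J'$ and the $y_j$. Let $G$ consist of these two rings and the edge $x_0y_0$. It remains triangle-free when any edges $x_iy_j$ are added.

Within a ring, each vertex has at most one neighbour of each colour. Since $J$ minus any edge is connected, a colour-preserving embedding of it is determined by the image of $a_0$, and so agrees with one of our $p$ copies. The same holds for $J'$. The process therefore does the following and nothing else: whenever $x_iy_j$ is present, it adds $x_{i+1}y_{j+1}$ and $x_{i-1}y_{j-1}$. This takes $p(p+1)/2$ steps on $O(p)$ vertices. Isolated vertices have no effect because $H-e$ is always connected, so $M_H(n)=\Omega(n^2)$.
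\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Irregular functions}
Theorem \ref{thm:main} does not cover functions that are far below $n$ at some scales and far above $n$ at others. Our two programs handle these ranges separately, and we do not know how to combine them.

\begin{quest}
Is there a graph $H$ such that $M_H(n)/n$ has lower limit $0$ and upper limit $\infty$?
\end{quest}

\subsection{Restricted classes}
The graphs $H(\Pi)$ are very large, contain large cliques and have a vertex of degree one. By \eqref{eq:linear} and the result on cycles in \cite{FMS1}, a connected graph needs such a vertex if its running time lies strictly between $\log n$ and $n$. We know of no such reason in the superlinear range.

\begin{quest}
Is every rational $\alpha\in(1,2)$ the exponent of $M_H(n)$ for some $3$-connected graph $H$? Is it the exponent for some bipartite graph $H$?
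\end{quest}

\begin{thebibliography}{99}

\bibitem{AH} R. Ascoli and X. He, \emph{Rational values of the weak saturation limit}, arXiv:2501.15686.

\bibitem{BKPS} J. Balogh, G. Kronenberg, A. Pokrovskiy and T. Szab\'o, \emph{The maximum length of $K_r$-bootstrap percolation}, arXiv:1907.04559.

\bibitem{Bol} B. Bollob\'as, \emph{Weakly $k$-saturated graphs}, Beitr\"age zur Graphentheorie (Kolloquium, Manebach, 1967), Teubner, Leipzig, 1968, 25--31.

\bibitem{BPRS} B. Bollob\'as, M. Przykucki, O. Riordan and J. Sahasrabudhe, \emph{On the maximum running time in graph bootstrap percolation}, Electron. J. Combin. \textbf{24} (2017), arXiv:1510.07096.

\bibitem{ER} P. Erd\H os and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{FMS1} D. Fabian, P. Morris and T. Szab\'o, \emph{Slow graph bootstrap percolation I: Cycles}, arXiv:2308.00498.

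\bibitem{FMS2} D. Fabian, P. Morris and T. Szab\'o, \emph{Slow graph bootstrap percolation II: Accelerating properties}, arXiv:2311.18786.

\bibitem{FMS3} D. Fabian, P. Morris and T. Szab\'o, \emph{Slow graph bootstrap percolation III: Chain constructions}, arXiv:2508.03835.

\bibitem{FMS4} D. Fabian, P. Morris and T. Szab\'o, \emph{Graph bootstrap percolation -- a discovery of slowness}, arXiv:2602.12736.

\bibitem{GMSV} H. Gaifman, H. Mairson, Y. Sagiv and M. Y. Vardi, \emph{Undecidable optimization problems for database logic programs}, J. ACM \textbf{40} (1993), 683--713.

\bibitem{Hig} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{HKMV} G. G. Hillebrand, P. C. Kanellakis, H. G. Mairson and M. Y. Vardi, \emph{Undecidable boundedness problems for Datalog programs}, J. Logic Programming \textbf{25} (1995), 163--190.

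\bibitem{Hoo} P. K. Hooper, \emph{The undecidability of the Turing machine immortality problem}, J. Symbolic Logic \textbf{31} (1966), 219--234.

\bibitem{LNPS} W. Liu, X. Nie, S. Piga and B. Sch\"ulke, \emph{Upper bounds on the running time of bootstrap percolation}, arXiv:2604.22630.

\bibitem{Mar} J. Marcinkowski, \emph{DATALOG SIRUPs uniform boundedness is undecidable}, Proceedings of the 11th IEEE Symposium on Logic in Computer Science, 1996.

\bibitem{Mat} K. Matzke, \emph{The saturation time of graph bootstrap percolation}, arXiv:1510.06156.

\bibitem{TZ} N. Terekhov and M. Zhukovskii, \emph{Weak saturation rank: a failure of linear algebraic approach to weak saturation}, arXiv:2405.17857.

\end{thebibliography}
\end{document}
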